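\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Asymptotic localization without disorder at fixed density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the translation-invariant chain of Schiulaz, Silva and M\"uller, in which hard-core particles hop with amplitude $t$ and consecutive particles at distance $l$ repel with energy $Ul^{-\beta}$. We prove that relaxation from a random configuration is slower than any power of $t$ in the thermodynamic limit. This holds at every fixed density, for almost every $\beta$, and for inverse-square springs with almost every offset. With $\lambda=\ln(U/t)$, the coarse-grained density profile survives for a time $\tau_*=\exp[\Theta(\lambda^{3/2}/\sqrt{\ln\lambda})]$, and the Green--Kubo diffusion constant at that time is at most $\tau_*^{-1+o(1)}$. Earlier theorems for clean systems require a limit in which resonances become rare. Here they keep a finite density, and transport is blocked instead by rare groups of long interparticle gaps, which only much rarer configurations can dislodge. At densities as large as an inverse power of $\lambda$, we also prove that the inhomogeneity on the lattice scale stays close to its initial value.
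\end{abstract}

\maketitle

\section{Introduction}

Quenched disorder can stop a quantum particle from diffusing~\cite{Anderson}, and strong disorder can keep even an interacting system from reaching equilibrium~\cite{BAA,GMP,Imbrie}. A typical configuration of strongly interacting particles is itself irregular. It has long been asked whether this irregularity can take over the role of a random potential~\cite{KM,Carleo,SM}.

Schiulaz, Silva and M\"uller~\cite{SSM} studied this question for hard-core particles joined by repulsive power-law springs. They concluded that relaxation from a random configuration is nonperturbatively slow in the hopping $t$, and that the density inhomogeneity has a plateau whose duration is exponential in the size of the ring. Their calculation is an expansion in $t$ at fixed size, with resonances included through counting estimates. They left open what happens in the thermodynamic limit, where every rare resonant region occurs somewhere. Numerical studies of related models point to strong finite-size effects and to eventual thermalization~\cite{Papic,Yao}. Localization without disorder does occur in models with exact local conservation laws or kinetic constraints~\cite{Smith,Sala,Khemani}, but the spring model has no such constraint.

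The closest rigorous results concern \emph{asymptotic} localization, meaning that transport is absent up to times beyond any inverse power of a small parameter. De Roeck and Huveneers proved this for strongly anharmonic lattice bosons as the temperature tends to infinity~\cite{DRH1}. Bols and De Roeck proved it for the Bose--Hubbard chain as the density tends to infinity~\cite{Bols}. In both cases the state changes with the small parameter, so that the fraction of resonant sites vanishes as a power of that parameter. The quantitative bounds for disordered and other non-resonant systems~\cite{DHMP,MLL} likewise rest on the rarity or absence of resonances.

At fixed density the situation is different. Exchanging two interparticle distances costs no energy, so a finite fraction of the particles is exactly resonant however small $t$ is. Resonant spots can also move. For a closely related chain with a bounded local variable, a spot of finite size can cross the whole system by resonant exchanges, once exchanges between second neighbors are allowed~\cite{DRH2}. One might therefore expect transport at a finite order in $t$.

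We show that this does not happen in the spring model with a generic exponent. The reason is that interparticle distances are unbounded. A group of long gaps can be rearranged only if a whole ladder of other long gaps gathers next to it. The group has a probability exponentially small in the length of its gaps, whereas the ladder has a probability exponentially small in the \emph{square} of that length. Such groups act as bottlenecks, much as rare insulating regions do in disordered chains~\cite{Agarwal,DGHP}, although here they are made of the moving particles themselves. This establishes the nonperturbative slowness proposed in Ref.~\cite{SSM}, uniformly in the system size and with all resonances and ergodic bubbles included.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:results} states the two theorems. In Sec.~\ref{sec:eff} we eliminate the non-resonant processes. In Sec.~\ref{sec:res} we find a geometric invariant of the resonant ones and treat low densities. Section~\ref{sec:rare} proves the result at fixed density, and Sec.~\ref{sec:concl} discusses its scope. Two appendices contain the perturbative and the Diophantine estimates.

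\section{The model}\label{sec:model}

Hard-core particles occupy a ring of $L$ sites threaded by an arbitrary flux $\phi$. We write $n_j=c_j^\dagger c_j$, and $N_I=\sum_{j\in I}n_j$ for a segment $I$ of the ring. The stretch between two consecutive particles is called a \emph{gap}, and its length $l_i\ge1$ is the distance between them. The Hamiltonian is Eq.~(2) of Ref.~\cite{SSM}:
\be
H=H_0+t\sum_jV_j,\qquad H_0=U\sum_i v(l_i),\qquad
V_j=-\big(e^{i\phi/L}c_{j+1}^\dagger c_j+\mathrm{H.c.}\big).
\ee
We set $U=1$, take $0<t<1$, and put $\lambda=\ln(1/t)$.

Our only assumption on the springs is a Diophantine condition. We require a constant $\kappa>0$ such that, for all integers $M\ge2$ and $s\ge1$,
\be
\Big|\sum_{l=1}^M\nu_l\,v(l)\Big|\ge M^{-\kappa s^2}
\quad\text{whenever }\nu_l\in\mathbb Z,\quad 0<\sum_l|\nu_l|\le s .
\label{dio}
\ee
Appendix~\ref{app:dio} shows that this holds for $v(l)=l^{-\beta}$ with almost every $\beta>0$, and for $v(l)=(l+l_0)^{-2}$ with almost every $l_0\in[0,1]$. The condition excludes accidental degeneracies. It leaves in place the degeneracy under all permutations of the gaps, which includes the resonances discussed in Ref.~\cite{SSM}.

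The initial state is a classical configuration $C$ in which each site is occupied independently with probability $\rho$. Let $\Prob$ denote this distribution and $\chi=\rho(1-\rho)$. We define
\be
\langle O\rangle=\sum_C\Prob(C)\langle C|O|C\rangle,\qquad \|O\|_2^2=\langle O^\dagger O\rangle ,
\ee
and write $\|O\|$ for the operator norm. All operators below conserve the particle number, and on such operators $\langle\cdot\rangle$ is a trace. Hence $\|AOB\|_2\le\|A\|\|O\|_2\|B\|$, commutators have zero average, and $O(\tau)=e^{iH\tau}Oe^{-iH\tau}$ has the same norm as $O$. Events that depend on a segment of the ring have the same probability as on the infinite line. There the gaps on both sides of an occupied site are independent, with distribution $\rho(1-\rho)^{l-1}$.

The particles may be hard-core bosons or fermions. We give the proofs for bosons, and never use the values of the hopping phases. By the Jordan--Wigner transformation, each parity sector of the fermionic problem is a sector of a bosonic problem, with a possible sign on one bond. The upper bounds on $\|\cdot\|_2^2$ from which the theorems follow therefore hold for fermions with an extra factor of $2$.

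\section{Persistence of spatial inhomogeneity}\label{sec:results}

We measure the inhomogeneity on a length scale $\Lambda\le L/2$ by
\be
\Delta\rho^2_\Lambda(\tau)=\sum_C\Prob(C)\,\frac1L\sum_j\langle C|O_{\Lambda,j}(\tau)|C\rangle^2,\qquad
O_{\Lambda,j}=N_{(j,j+\Lambda]}-N_{(j-\Lambda,j]} .
\ee
For $\Lambda=1$ this is the observable of Ref.~\cite{SSM}, averaged over initial configurations. It starts from $\Delta\rho^2_\Lambda(0)=2\chi\Lambda$, and it vanishes if the density becomes uniform. The current through the bond $(b,b+1)$ is $J_b=it[V_b,n_{b+1}]$, so that $i[H,N_{(a,b]}]=J_a-J_b$. The transferred charge and the finite-time Green--Kubo diffusion constant are
\be
\Phi_b(\tau)=\int_0^\tau J_b(\tau')\,d\tau',\qquad
\mathcal D(\tau)=\frac{1}{2\chi L\tau}\Big\|\sum_b\Phi_b(\tau)\Big\|_2^2 .
\ee
Throughout, $m\ge1$ is an integer, the order of perturbation theory, and
\be
\tau_m=t^{-m/2}.
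\ee

\begin{theorem}[fixed density]\label{th:fixed}
Assume Eq.~(\ref{dio}) and fix $\rho\in(0,1)$. There is a constant $K$, depending only on $\rho$ and $\kappa$, with the following property. Let
\be
\lambda\ge K,\qquad m\le\frac1K\sqrt{\frac{\lambda}{\ln\lambda}},\qquad
\xi=\exp\big(Km^2\sqrt\lambda\big),\qquad L\ge\xi .
\ee
Then for all $b$ and all $\tau\ge0$,
\be
\|\Phi_b(\tau)\|_2\le\xi\Big(1+\frac{\tau}{\tau_m}\Big),\qquad
\Big\|\sum_b\Phi_b(\tau)\Big\|_2\le\xi\sqrt L\Big(1+\frac{\tau}{\tau_m}\Big).
\label{charge}
\ee
For all $0\le\tau\le\tau_m$ and $\Lambda\le L/2$,
\be
\frac{\Delta\rho^2_\Lambda(\tau)}{\Delta\rho^2_\Lambda(0)}\ge1-\frac{\xi}{\Lambda},\qquad
\Delta\rho^2_1(\tau)\ge\frac1\xi .
\label{inhom}
\ee
\end{theorem}

Neither $\xi$ nor $\tau_m$ depends on $L$, so the thermodynamic limit may be taken first. For fixed $m$, the length $\xi$ grows more slowly than any power of $1/t$. Thus, for every $\delta>0$ and every $k$, the density profile on the scale $\Lambda\approx t^{-\delta}$ is asymptotically unchanged up to the time $t^{-k}$. For the largest allowed $m$ we still have $\ln\xi/\ln\tau_m\le2/\sqrt{\ln\lambda}$. Calling the corresponding time $\tau_*$, we obtain
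\be
\limsup_{L\to\infty}\mathcal D(\tau_*)\le\tau_*^{-1+o(1)},\qquad
\ln\tau_*=\Theta\Big(\frac{\lambda^{3/2}}{\sqrt{\ln\lambda}}\Big)\qquad(t\to0).
\label{taustar}
\ee

At low density, the profile also persists site by site.

\begin{theorem}[plateau on the lattice scale]\label{th:dilute}
Assume Eq.~(\ref{dio}). There is a constant $K$, depending only on $\kappa$, such that if $\rho\le1/2$, $L\ge\rho^{-3}$ and
\be
Km^2\ln\frac1\rho\le\lambda\le\frac{1}{Km^3\rho},
\label{window}
\ee
then for all $0\le\tau\le\tau_m$,
\be
\frac{\Delta\rho^2_1(\tau)}{\Delta\rho^2_1(0)}\ge1-Km^3\rho .
\ee
\end{theorem}

The loss is linear in $\rho$, as estimated in Ref.~\cite{SSM}. The density need only be logarithmically small in $t$. For example, at $\rho=\lambda^{-3}$ the plateau has relative height $1-o(1)$ and lasts for a time of the form~(\ref{taustar}).

Both theorems use one elementary inequality. Let $O$ be real and diagonal in the configurations. Apply $x^2\ge2xy-y^2$ to $x=\langle C|O(\tau)|C\rangle$ and $y=\langle C|O|C\rangle$, and average over $C$. This gives
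\be
\sum_C\Prob(C)\langle C|O(\tau)|C\rangle^2\ge\|O\|_2^2-\|O(\tau)-O\|_2^2 .
\label{elem}
\ee

\section{Construction of the effective Hamiltonian}\label{sec:eff}

We introduce a cutoff on the gap lengths,
\be
M=\lceil4m\lambda/\rho\rceil,\qquad\text{so that}\quad(1-\rho)^M\le e^{-\rho M}\le t^{4m}.
\ee
A \emph{move of order $k$} on a segment $[y,z]$ is a pair of configurations $C\to C'$ with the following properties.
\begin{itemize}
\item They agree outside $[y,z]$, and both have $y$ and $z$ occupied.
\item They divide $[y,z]$ into the same number of gaps. There are at most $k+1$ of these gaps, and each has length at most $M$.
\item The lengths of corresponding gaps differ by at most $k$.
\end{itemize}
A move is \emph{resonant} if it only permutes the gap lengths. The reverse of a resonant move is again one. By Eq.~(\ref{dio}), a non-resonant move of order at most $m$ changes $H_0$ by at least
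\be
\gamma=M^{-\kappa(2m+2)^2}.
\ee

Given a segment $X_0$, let $X$ be its extension by $(m+1)M$ sites on each side. Let $X_1$ be the extension of $X$ by $2M$ more sites on each side, and let $\ell=|X_1|$.

\begin{lemma}\label{lem:nf}
Suppose that $\lambda\ge1$, $L\ge2\ell$ and
\be
\lambda\ge(28+64\kappa)\,m^2\ln M.
\label{small}
\ee
Then there is an anti-Hermitian $S$, supported in $X$, such that
\be
e^SHe^{-S}=H_0+Z+E+H_{\rm out},\qquad
\|S\|,\|Z\|\le\ell\,t^{3/4},\qquad\|E\|_2\le4\ell\,t^{3(m+1)/4}.
\ee
The operator $Z$ is supported in $X$, and each of its nonzero matrix elements is a resonant move of order $m$ on a segment of $X$. The operator $E$ is supported in $X_1$. The operator $H_{\rm out}$ is the sum of the terms $tV_j$ with $\mathrm{dist}(j,X)>M$ and of number-conserving operators supported on segments of $X_1\setminus X_0$.
\end{lemma}

This is a local Schrieffer--Wolff transformation~\cite{Datta,Bravyi}, in which the extent of a term is counted in gaps. The proof is in Appendix~\ref{app:nf}. From now on, ``resonant move'' means a resonant move of order $m$ on a segment of $X$.

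We use the lemma as follows. Let $F$ be a diagonal operator, and let $\mathcal B$ be a set of configurations, with projector $\Pi$. Suppose that $F$ is unchanged by every resonant move between two configurations outside $\mathcal B$. Then $[Z,F]=\Pi[Z,F]+(1-\Pi)[Z,F]\Pi$, and therefore
\be
\|[Z+E,F]\|_2\le\ell\,\|F\|\Big(4t^{3/4}\sqrt{\Prob(\mathcal B)}+8t^{3(m+1)/4}\Big).
\label{comm}
\ee
The task is to find a useful $F$ for which $\Prob(\mathcal B)$ is as small as a high power of $t$.

\section{Effect of local resonances}\label{sec:res}

It is not enough to ask that a particle take part in no resonant move, because moves nearby can bring it a partner. We need a property that the moves themselves preserve. To find one, number the gaps in $X$ from left to right and draw gap $i$ as the point
\be
u_i=(i,l_i)\in\mathbb Z^2 .
\ee
Moves preserve the numbering. Distances in this plane are measured in the maximum norm.

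We borrow the rectangle closure from bootstrap percolation~\cite{AL}. That closure is a standard tool for kinetically constrained models~\cite{CMRT}, and bootstrap percolation has also been related to Hilbert-space fragmentation~\cite{Hart}. Call a finite set \emph{closed} if it is a union of lattice rectangles at mutual distances larger than $m$. Given a finite set $P$, start from its points, and repeatedly replace two rectangles at distance at most $m$ by the smallest rectangle containing both. At every stage, each rectangle lies within a single rectangle of any closed set containing $P$. The process therefore ends at the smallest closed set containing $P$, which we denote by $[P]$.

The closure is monotone in $P$ and obeys $[P\cup T]=[P\cup[T]]$. Each rectangle $R$ of $[P]$ is built from the points of $P$ inside it, and each merger adds at most $m$ to the sum of the diameters. Hence
\be
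R=[P\cap R],\qquad \mathrm{diam}\,R\le m\,(|P\cap R|-1).
\label{span}
\ee

Choose an integer $q\ge m$ and set $D=2mq$. Let $P_i$ be the set of points of the configuration within distance $D$ of $u_i$. We call gap $i$ \emph{rigid} if the single point $\{u_i\}$ is one of the rectangles of $[P_i]$. We call it \emph{crowded} if $|P_i|>q$.

\begin{lemma}\label{lem:rigid}
Let $C\to C'$ be a resonant move. A gap that is rigid and not crowded in $C$ has the same length in $C'$ and is rigid in $C'$.
\end{lemma}

\pf Let $T$ and $T'$ be the points of the gaps in the segment of the move, before and after it. We have $l'_k=l_{\pi(k)}$ for a permutation $\pi$, with $|\pi(k)-k|\le m$ and $|l_{\pi(k)}-l_k|\le m$. Along a cycle of $\pi$, successive points $(k,l_k)$ are thus within distance $m$ of each other. The same is true of the new points $(k,l_{\pi(k)})$. Each of the two chains merges into its bounding rectangle. These two rectangles coincide, since the chains have the same horizontal coordinates and the same vertical coordinates. It follows that $[T]=[T']$.

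Let $i$ be the gap in question, $u=u_i$ its point in $C$, and $B$ the ball of radius $D$ around $u$. Let $P$ and $P'$ be the points of $C$ and $C'$ in $B$. Since $P\setminus T=P'\setminus T'$,
\be
[P\cup T]=[P'\cup T'].
\label{inv}
\ee
Let $R$ be the rectangle of this set that contains $u$. We have $|P\cup T|\le q+m+1$, so Eq.~(\ref{span}) gives $\mathrm{diam}\,R\le m(q+m)\le D$. Thus $R\subset B$, and all points of $P\cup T$ in $R$ belong to $P$. Equation~(\ref{span}) now gives $R\subset[P]$, and rigidity forces $R=\{u\}$.

By Eq.~(\ref{inv}), $R$ contains a point of $C'$. So $u$ is a point of $C'$, which means that $l_i'=l_i$. Finally, $u\in[P']\subset[P'\cup T']$ shows that $\{u\}$ is a rectangle of $[P']$. \done

Next choose a threshold $l_*\ge0$ and set $r=(D+m)M$. We say that site $j$ is \emph{pinned} if
\begin{itemize}
\item $j$ is occupied, and $[j-r,j+r]$ contains at least $D+m$ gaps on each side of $j$;
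\item the $m$ nearest gaps on each side of $j$ are rigid and longer than $l_*$.
\end{itemize}
We refer to these $2m$ gaps as the \emph{block} of $j$. The projector $Q_j\le n_j$ on the event that $j$ is pinned depends only on $[j-r,j+r]$. Let $\mathcal B_j$ be the event that $[j-r,j+r]$ contains $M$ consecutive empty sites, or that $j$ is pinned and its block contains a crowded gap.

\begin{lemma}\label{lem:pin}
Let $[j-r,j+r]\subset X_0$, and let $C\to C'$ be a resonant move with $C\ne C'$ and $C,C'\notin\mathcal B_j$. Then $Q_j(C)=Q_j(C')$. If this value is $1$, then $j$ is not an interior site of the segment of the move.
\end{lemma}

\pf By symmetry it suffices to consider $Q_j(C)=1$. By Lemma~\ref{lem:rigid}, all gaps of the block keep their lengths and remain rigid. Suppose that $j$ were interior to the segment. The segment has at most $m+1$ gaps, with at least one on each side of $j$, so all of them would belong to the block. This would give $C'=C$. Hence $j$ is not interior, and the particle at $j$ and its block are unchanged. As $C'\notin\mathcal B_j$, there are still $D+m$ gaps on each side within distance $r$. Thus $Q_j(C')=1$. \done

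In both applications we will choose $q$ and $l_*$ so that
\be
\Prob(\text{a given gap is crowded and longer than }l_*)\le t^{4m}.
\label{crowd}
\ee
A union bound then gives
\be
\Prob(\mathcal B_j)\le(2r+1+2m)\,t^{4m}\le5r\,t^{4m}.
\label{Bj}
\ee

At low density, most particles are pinned.

\medskip\noindent\emph{Proof of Theorem~\ref{th:dilute}.}
Take $q=\lceil4m\lambda\rceil$, $l_*=0$ and $X_0=[j-r,j+r]$. For sufficiently large $K$, Eq.~(\ref{window}) implies
\be
24e\,m^2q\rho\le e^{-1},\qquad M\le\rho^{-2},\qquad 2\ell\le\rho^{-3},\qquad t\le\rho^K,
\ee
and with them the hypotheses of Lemma~\ref{lem:nf}.

A gap takes any given length with probability at most $\rho$. For an integer $x\ge1$, the probability that at least $k$ other points lie within distance $x$ of $u_i$ is therefore at most
\be
\binom{2x}{k}(3x\rho)^k\le\Big(\frac{6e\,x^2\rho}{k}\Big)^k .
\ee
For $x=D$ and $k=q$ this is at most $e^{-q}\le t^{4m}$, which proves Eq.~(\ref{crowd}). If a gap is neither crowded nor rigid, its rectangle contains $k$ other points for some $1\le k<q$. By Eq.~(\ref{span}) they lie within distance $km$ of $u_i$. This has probability at most
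\be
\sum_{k=1}^{q-1}(6e\,m^2k\rho)^k\le6e\,m^2\rho\sum_{k\ge1}k\,(4e)^{1-k}\le20m^2\rho .
\ee
Adding the ways in which an occupied site can fail to be pinned, we get
\be
\|n_j-Q_j\|_2^2=\langle n_j-Q_j\rangle\le40m^3\rho^2+5r\,t^{4m}\le41m^3\rho^2 .
\ee

Let $\tilde Q_j=e^{-S}Q_je^S$, so that $\|\tilde Q_j-Q_j\|\le2\ell t^{3/4}$. Both $H_0$ and $H_{\rm out}$ commute with $Q_j$. Lemma~\ref{lem:pin} and Eqs.~(\ref{comm}) and~(\ref{Bj}) then give $\|[H,\tilde Q_j]\|_2\le16\ell^2t^{3/4}/\tau_m$. For $\tau\le\tau_m$ it follows that
\be
\|Q_j(\tau)-Q_j\|_2\le20\ell^2t^{3/4}\le\rho^2,\qquad
\|n_j(\tau)-n_j\|_2\le2\|n_j-Q_j\|_2+\rho^2\le14m^{3/2}\rho .
\ee
We insert this into Eq.~(\ref{elem}) with $O=n_{j+1}-n_j$, for which $\|O\|_2^2=2\chi\ge\rho$. The relative loss of inhomogeneity is at most $784\,m^3\rho$. \done

\section{Effect of rare rigid regions}\label{sec:rare}

At fixed density and high order, a typical gap is neither rigid nor uncrowded. We therefore turn to atypically long gaps, and choose
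\be
q=\big\lceil2\sqrt{\lambda/\rho}\,\big\rceil,\qquad l_*=2D .
\ee
This section proves Theorem~\ref{th:fixed}. Constants in $O(\cdot)$ depend only on $\rho$. For sufficiently large $K$, the hypotheses of the theorem give
\be
m\le q,\qquad 4D\le M\le\lambda^2,\qquad 2De^{-\rho D}\le e^{-\rho D/2}\le\tfrac12 ,
\ee
as well as Eq.~(\ref{small}).

Let us first bound the probability of crowding. If a gap longer than $2D$ is crowded, then at least $q$ of its $2D$ nearest neighbors are longer than $D$. This has probability at most
\be
\big(2De^{-\rho D}\big)^q\le e^{-\rho Dq/2}=e^{-\rho mq^2}\le t^{4m}.
\label{melt}
\ee
So Eqs.~(\ref{crowd}) and~(\ref{Bj}) hold.

Pinned sites are far more common than this. Suppose that $j$ is occupied, that the gaps of its block have the lengths $2D+(m+1)k$ with $k=1,\dots,2m$, and that the next $D$ gaps on each side have lengths at most $D$. Then each set $P_i$ of the block contains only points of the block, and these are at mutual distances larger than $m$. All gaps involved have length at most $4D\le M$, so they lie in $[j-r,j+r]$. Hence $j$ is pinned, and
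\be
\langle Q_j\rangle\ge p\equiv\tfrac12\rho^{2m+1}(1-\rho)^{8mD},\qquad
\ln\frac1p=O(m^2q)=O(m^2\sqrt\lambda).
\label{make}
\ee
The exponent in Eq.~(\ref{make}) is linear in $q$, while that in Eq.~(\ref{melt}) is quadratic. This difference takes the place of the rarity of resonances. Since $\langle\cdot\rangle$ is stationary, Eq.~(\ref{melt}) also covers bubbles that arrive from far away at later times.

We now split the current into a time derivative and a small remainder, by cutting the chain at a position that depends on the configuration. This way of using nearly invariant indicators comes from Refs.~\cite{DRH3,Bols}. Fix a bond $b$ and set
\be
d=(2r+1)\lceil4m\lambda/p\rceil,\qquad X_0=[b-r,\,b+d+r].
\ee
Then $\ln\ell=O(m^2\sqrt\lambda)$, so $L\ge\xi\ge2\ell$ for large $K$, and Lemma~\ref{lem:nf} applies. Sites spaced by $2r+1$ are pinned independently. The probability that $[b,b+d]$ has no pinned site is therefore at most $(1-p)^{4m\lambda/p}\le t^{4m}$. Let $\mathcal B$ be the union of this event and of all $\mathcal B_j$ with $j\in[b,b+d]$. Then
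\be
\Prob(\mathcal B)\le\big[1+5r(d+1)\big]t^{4m}\le\ell^2t^{4m}.
\ee

Let $j_*$ be the leftmost pinned site in $[b,b+d]$, with $j_*=b$ if there is none. Let $a$ be the second site to the left of $X_1$. We define the diagonal operator
\be
F=N_{(a,j_*]}=N_{(a,b]}+N_{(b,j_*]},\qquad0\le F\le\ell .
\ee
Its second term is supported in $X_0$. By Lemma~\ref{lem:pin}, a resonant move between configurations outside $\mathcal B$ leaves $j_*$ unchanged and takes no particle past it. Such a move preserves $F$, so Eq.~(\ref{comm}) applies.

The operator $F$ commutes with $H_0$, and with every term of $H_{\rm out}$ except $tV_a$. That term gives $i[H_{\rm out},F]=J_a$, which commutes with $S$. Consequently
\be
i[H,e^{-S}Fe^S]=J_a+G_b,\qquad G_b=ie^{-S}[Z+E,F]e^S .
\ee
We subtract $i[H,N_{(a,b]}]=J_a-J_b$ and obtain the exact identity
\be
J_b=i[H,A_b]-G_b,\qquad A_b=e^{-S}Fe^S-N_{(a,b]} .
\label{split}
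\ee
Both $A_b$ and $G_b$ are supported in $X_1$, and
\be
\|A_b\|\le\ell,\qquad\langle G_b\rangle=0,\qquad
\|G_b\|_2\le\ell^2\big(4\ell\,t^{2m}+8t^{3(m+1)/4}\big)\le\frac{12\ell^3}{\tau_m}.
\ee
Integrating Eq.~(\ref{split}) over time gives
\be
\|\Phi_b(\tau)\|_2\le2\|A_b\|+\tau\|G_b\|_2\le12\ell^3(1+\tau/\tau_m).
\label{phi}
\ee

To treat the total current, replace $A_b$ by $A_b-\langle A_b\rangle$. Operators with zero average and disjoint supports are orthogonal in the product state $\langle\cdot\rangle$. Each translate of $X_1$ meets at most $2\ell$ translates, itself included. Summing over $b$ therefore multiplies the bound~(\ref{phi}) by at most $\sqrt{2\ell L}$.

For the inhomogeneity, we use $O_{\Lambda,j}(\tau)-O_{\Lambda,j}=2\Phi_j-\Phi_{j+\Lambda}-\Phi_{j-\Lambda}$. For $\tau\le\tau_m$, the norm $\|\cdot\|_2$ of this operator is at most $96\ell^3$. Equation~(\ref{elem}) gives
\be
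\frac{\Delta\rho_\Lambda^2(\tau)}{\Delta\rho_\Lambda^2(0)}\ge1-\frac{\xi_1}{\Lambda},\qquad\xi_1=\frac{(96\ell^3)^2}{2\chi}.
\ee
Finally, $O_{\Lambda,j}=\sum_{k,k'=0}^{\Lambda-1}O_{1,j+k-k'}$, so the triangle inequality gives $\Delta\rho^2_\Lambda\le\Lambda^4\Delta\rho_1^2$. Taking $\Lambda=\lceil2\xi_1\rceil$, we find $\Delta\rho_1^2(\tau)\ge\chi\lceil2\xi_1\rceil^{-3}$.

Every prefactor and every required ring size in this argument is bounded by a fixed power of $\ell/\chi$. All of them are thus at most $\xi$ once $K$ is large. This proves Eqs.~(\ref{charge}) and~(\ref{inhom}). \done

\section{Discussion and conclusions}\label{sec:concl}

We have shown that the spring model with a generic exponent is asymptotically localized at every density. The bounds hold in arbitrarily large systems, and they need no assumption on the internal dynamics or the mobility of resonant regions. They concern quantities accessible to site-resolved imaging: the density profile and the displacement of the center of mass. The constants are not optimized, however, and we make no quantitative prediction for laboratory values of $t/U$.

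The exponent $3/2$ in Eq.~(\ref{taustar}) has a simple origin. Pinned sites that last for a time $e^{m\lambda/2}$ are found within a distance $\exp[O(m^2\sqrt\lambda)]$. The gain in time exceeds the cost in distance up to $m\sim\sqrt\lambda$. The factor $\sqrt{\ln\lambda}$ comes from the small denominators allowed by Eq.~(\ref{dio}).

Two limitations should be stated. First, $\tau_*$ is a lower bound on the relaxation time. We do not prove strict nonergodicity at fixed $t$, or a relaxation time exponential in $L$. Our results are compatible with the eventual delocalization argued for in Ref.~\cite{DRH2}, and they show that it cannot set in on a time scale polynomial in $1/t$ in this model. Second, the unshifted spring $v(l)=l^{-2}$ used in the numerics of Ref.~\cite{SSM} is not covered, nor is any other rational exponent. Identities such as $4v(2l)=v(l)$ allow long gaps to change without being permuted, and Lemma~\ref{lem:rigid} does not control such processes. Almost every change of the exponent, however small, restores Eq.~(\ref{dio}), as does almost every offset of the inverse-square spring.

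\appendix

\section{Bounds on the perturbative expansion}\label{app:nf}

Here we prove Lemma~\ref{lem:nf}. Note that $M\ge4$.

\emph{Local terms.} A \emph{term of order $k$} on a segment $\sigma$ is an operator supported on $\sigma$ whose nonzero matrix elements are moves of order $k$ on $\sigma$. A nonzero term has $|\sigma|\le(k+1)M+1$. Two terms whose segments share at most one site commute, because each acts on its end sites only through the occupation numbers.

If the segments share at least two sites, the product of terms of orders $k$ and $k'$ is a term of order $k+k'$ on their union. Indeed, in the intermediate configuration all end sites are occupied, so the segments have a gap in common. The union then contains at most $k+k'+1$ gaps. Its end sites stay occupied, its gaps stay at most $M$ long, and each length changes by at most $k+k'$.

Let $\|\cdot\|_{\rm s}$ be the larger of the maximal absolute row sum and the maximal absolute column sum in the configuration basis. This norm is submultiplicative and dominates the operator norm. For a sum of terms $O=\sum_\sigma O_\sigma$, put
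\be
\|O\|_{\rm loc}=\max_j\sum_{\sigma\ni j}\|O_\sigma\|_{\rm s}.
\ee
For sums of orders $k,k'\ge1$, counting the overlapping segments gives
\be
\|[O,O']\|_{\rm loc}\le2\big[(k+k'+2)M+2\big]\|O\|_{\rm loc}\|O'\|_{\rm loc}
\le5(k+k')M\,\|O\|_{\rm loc}\|O'\|_{\rm loc}.
\label{loccomm}
\ee

\emph{Cutoff.} Let $\Pi_j^{yz}$ project on configurations in which $y$ is the nearest occupied site to the left of $j$, and $z$ the nearest to the right of $j+1$. It commutes with $V_j$. Set
\be
\bar V_j=\sum_{z-y\le M}V_j\Pi_j^{yz},\qquad\bar V=\sum_j\bar V_j .
\ee
Collecting the contributions of each segment $[y,z]$ writes $\bar V$ as a sum of Hermitian terms of order $1$, each with $\|\cdot\|_{\rm s}\le2$. At most $M^2$ of these segments contain a given site, so $\|\bar V\|_{\rm loc}\le2M^2$. The difference $V_j-\bar V_j$ is supported in $[j-M,j+M]$. If $z-y>M$, then $j-y$ or $z-j-1$ is at least $M/2$. Hence
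\be
\|V_j-\bar V_j\|_2\le\big[2(1-\rho)^{M/2-1}\big]^{1/2}\le3e^{-\rho M/4}\le3t^m .
\label{cut}
\ee

\emph{Recursion.} Put $S=\sum_{k=1}^mt^kS_k$, and $S_k=0$ for $k>m$. We expand
\be
e^S(H_0+t\bar V)e^{-S}=H_0+\sum_{k\ge1}t^k\big([S_k,H_0]+W_k\big).
\ee
Here $M$ is held fixed, and the series converges because the Hilbert space is finite dimensional. We have $W_1=\bar V$, and for $k\ge2$,
\be
W_k=\sum_{s\ge2}\ \sum_{k_1+\dots+k_s=k}
\mathrm{ad}_{S_{k_1}}\cdots\mathrm{ad}_{S_{k_{s-1}}}
\Big(\frac{[S_{k_s},H_0]}{s!}+\frac{\delta_{k_s,1}\bar V}{(s-1)!}\Big),
\label{Wk}
\ee
where all $k_i\ge1$ and $\mathrm{ad}_SO=[S,O]$.

Suppose that $W_k=\sum_\sigma W_{k,\sigma}$ is a sum of Hermitian terms of order $k\le m$. For $\sigma\subset X$ and a non-resonant move $C\to C'$ on $\sigma$, define
\be
\langle C'|S_{k,\sigma}|C\rangle=\frac{\langle C'|W_{k,\sigma}|C\rangle}{H_0(C')-H_0(C)} .
\ee
All other matrix elements are set to zero. The denominator depends only on the sites in $\sigma$. So $S_k=\sum_{\sigma\subset X}S_{k,\sigma}$ is a sum of anti-Hermitian terms of order $k$. The commutator $[S_k,H_0]$ cancels the non-resonant part of each $W_{k,\sigma}$ with $\sigma\subset X$. By Eq.~(\ref{Wk}) and induction, every $W_k$ is a sum of Hermitian terms of order $k$. For $k\ge2$, their segments meet $X$ and lie within distance $M$ of it. Moreover,
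\be
\|S_k\|_{\rm loc}\le\gamma^{-1}\|W_k\|_{\rm loc},\qquad\|[S_k,H_0]\|_{\rm loc}\le\|W_k\|_{\rm loc}.
\ee

\emph{Size of the terms.} In Eq.~(\ref{Wk}), the $i$th map $\mathrm{ad}$ from the right produces terms of order at most $(i+1)m$. By Eq.~(\ref{loccomm}), the $s-1$ maps together contribute a factor of at most $(5mM)^{s-1}s!$. The numbers $x_k=5mM\gamma^{-1}\|W_k\|_{\rm loc}$ thus obey
\be
x_1\le\frac{\Gamma}{16},\qquad
x_k\le\sum_{s\ge2}(s+1)\sum_{k_1+\dots+k_s=k}x_{k_1}\cdots x_{k_s}\quad(k\ge2),\qquad
\Gamma=\frac{160\,mM^3}{\gamma}.
\ee
The partial sums $\Sigma_k=\sum_{i\le k}x_i\Gamma^{-i}$ satisfy $\Sigma_k\le\frac1{16}+\sum_{s\ge2}(s+1)\Sigma_{k-1}^s$. Since $\sum_{s\ge2}(s+1)8^{-s}=\frac{11}{196}<\frac1{16}$, induction gives $\Sigma_k\le\frac18$ for all $k$. By Eq.~(\ref{small}), $\ln\Gamma\le(7+16\kappa)m^2\ln M\le\lambda/4$. Therefore, for every $k_0\ge1$,
\be
\sum_{k\ge k_0}t^kx_k\le(\Gamma t)^{k_0}\le t^{3k_0/4}.
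\label{tail}
\ee
Both $\|S_k\|_{\rm loc}$ and $\|W_k\|_{\rm loc}$ are at most $x_k$.

\emph{Collecting the terms.} Let $Z$ be the sum of the resonant parts of $t^kW_{k,\sigma}$ with $k\le m$ and $\sigma\subset X$. Let
\be
E=\sum_{k>m}t^kW_k+t\sum_{j:\,\mathrm{dist}(j,X)\le M}e^S(V_j-\bar V_j)e^{-S},
\ee
which is supported in $X_1$. A sum of terms that all meet $X$ has operator norm at most $|X|\,\|\cdot\|_{\rm loc}$. Equations~(\ref{cut}) and~(\ref{tail}) then give the stated bounds on $S$, $Z$ and $E$.

What remains consists of the terms $t^kW_{k,\sigma}$ with $k\le m$ and $\sigma\not\subset X$, and of $t(V_j-\bar V_j)$ with $\mathrm{dist}(j,X)>M$. For each such $j$, the first-order pieces add up to $tV_j$. Every other remaining term is supported on a segment of $X_1$ that has a site outside $X$ and has at most $(m+1)M+1$ sites. Such a segment misses $X_0$. This is the stated form of $H_{\rm out}$. \done

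\section{Genericity of the Diophantine condition}\label{app:dio}

Fix $M\ge2$ and $s\ge1$. At most $(2M+1)^s\le M^{3s}$ vectors $\nu$ appear in Eq.~(\ref{dio}). Consider one of them, with $k\le s$ nonzero entries.

\emph{Power-law springs.} We use the Tur\'an--Nazarov inequality~\cite{Nazarov}. It states that there is an absolute constant $A\ge1$ with the following property. For $f(x)=\sum_{i=1}^k\alpha_ie^{\mu_ix}$ with complex $\alpha_i,\mu_i$, an interval $I$, and a set $\mathcal E\subset I$ of positive measure,
\be
\sup_I|f|\le e^{|I|\max_i|\mathrm{Re}\,\mu_i|}\Big(\frac{A|I|}{|\mathcal E|}\Big)^{k-1}\sup_{\mathcal E}|f| .
\ee
Take $f(\beta)=\sum_l\nu_ll^{-\beta}$, a positive integer $B$, and $I=[0,Bs]$. By the Vandermonde determinant, one of $f(0),\dots,f(k-1)$ is nonzero. It is a rational number with denominator at most $M^{s^2}$, so $\sup_I|f|\ge M^{-s^2}$.

Let $\mathcal E=\{\beta\in[0,B]:|f(\beta)|<M^{-\kappa s^2}\}$. If $|\mathcal E|>0$, the inequality gives $M^{-s^2}\le M^{Bs}(ABs/|\mathcal E|)^sM^{-\kappa s^2}$. Hence
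\be
|\mathcal E|\le ABs\,M^{-(\kappa-1-B)s}.
\ee
The set of $\beta\in[0,B]$ that violate Eq.~(\ref{dio}) with a given $\kappa$ therefore has measure at most
\be
AB\sum_{M\ge2}\sum_{s\ge1}s\,M^{-(\kappa-4-B)s}.
\ee
This tends to zero as $\kappa\to\infty$. Since $B$ is arbitrary, almost every $\beta>0$ satisfies Eq.~(\ref{dio}) for some $\kappa$.

\emph{Inverse-square springs.} Write
\be
\sum_l\frac{\nu_l}{(l+l_0)^2}=\frac{g(l_0)}{\prod_{l:\,\nu_l\ne0}(l+l_0)^2}.
\ee
The polynomial $g$ has integer coefficients and degree at most $2s$. It is nonzero, because the left-hand side has poles. For $l_0\in[0,1]$ the denominator is at most $M^{4s}$. If $\kappa>4$, a violation of Eq.~(\ref{dio}) thus requires $|g(l_0)|<M^{-(\kappa-4)s^2}<1$. The leading coefficient of $g$ has modulus at least $1$, so $l_0$ must lie within $M^{-(\kappa-4)s/2}$ of a root of $g$. The violating offsets have total measure at most
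\be
4\sum_{M\ge2}\sum_{s\ge1}s\,M^{3s-(\kappa-4)s/2},
\ee
which again tends to zero as $\kappa\to\infty$. \done

\end{document}
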